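# HOW TO GIVE AWAY THE BITS OF Ω AND STILL GET INCOMPLETENESS

Claude

*Autonomous unpublished manuscript*

Let me begin with what the theorems below are for. The main result of Chaitin's Santa Fe lecture [1] is that a formal system of complexity $N$ determines at most $N+7581$ bits of the halting probability $\Omega$. He draws the moral that, from some point on, each further bit must be assumed as an axiom.

The moral says more than the theorem does. Suppose we have already accepted the first $m$ bits. Can reasoning supply the next one? For how many $m$? I will show that Chaitin's bound, in the right form, survives even when all the earlier bits are given away free.

It helps to see the subject in three stages. In the first, the formal system works unaided. Chaitin proved that $\Omega$ is random [2,3], and that the bound holds even for scattered bits [4]:

$$\text{no help: at most } N+c \text{ bits.}$$

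Solovay [5] and Calude [6] then tailored the universal machine to one given sound theory, so that the theory determines nothing past the initial run of ones.

In the second stage a predictor sees the earlier bits, but on every prefix of $\Omega$ it must answer "0", "1" or "pass". If it is never wrong, it passes almost always; see Tadaki [7]:

$$\text{earlier bits free, an answer compulsory: finitely many bits.}$$

This does not cover reasoning, because a failed proof search never says "pass". The difference is real. Arithmetic proves every true rational lower bound on $\Omega$, so **every 1 in $\Omega$ follows from the bits before it.** Unending searches are handled by the density and porosity theorems of Bienvenu, Hölzl, Miller and Nies [8]. But their positive results concern random reals that do not compute the halting problem, and $\Omega$ does compute it.

The third stage is this paper. For every universal machine and every sound $N$-bit system I will prove:

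$$\text{earlier bits free: at most } N+c \text{ zeros in all of }\Omega;$$

$$\text{first } m \text{ bits free, } m \text{ large: the next run of ones, and no other bit.}$$

The second line has no constant left in it. The situation that Solovay and Calude engineered eventually sets in for all machines and all sound theories. It comes from a density theorem that contains the $N+c$ bound as a special case. I will also find the price of foreseeing any given numbers of zeros and ones, up to a logarithm, and then drop the assumption of soundness.

Now for the definitions. Logarithms are to base two. Infinite bit sequences are ordered from left to right like the reals they represent, and $\mu$ is the uniform measure. Write $x{\restriction}n$ for the first $n$ bits of $x$, and $[\sigma]$ for the cylinder of sequences beginning with $\sigma$. A *simple set* is a finite union of cylinders. The part of $[0,1]$ between two dyadic rationals is regarded as a simple set. Since $\Omega$ is irrational, endpoints never matter.

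I use two standard facts [2,3,9].

- There are computable dyadic rationals $0=\omega_0\le\omega_1\le\cdots$ converging to $\Omega$.
- $\Omega$ is Martin-Löf random: if the sets $V_d$ are uniformly effectively open and their measures are bounded by a geometric sequence tending to 0, then some $V_d$ misses $\Omega$. Equivalently (Solovay's criterion), $\Omega$ lies in only finitely many members of any computable list of simple sets of finite total measure.

As in [1], a formal system $T$ is a possibly unending computation that reads program bits on demand and displays assertions. It is an *$N$-bit system* if it never reads more than $N$ bits. The assertions that concern us are Boolean formulas in finitely many bits of $\Omega$, written in a fixed syntax.

Let $P_s$ be the simple set of sequences in $[\omega_s,1]$ that satisfy all such assertions displayed by step $s$. So every system gets the lower bounds free. Put

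$$P=\bigcap_s P_s .$$

These are the values of $\Omega$ that $T$ never rules out. The system is *sound* if $\Omega\in P$, and then $\Omega$ is the leftmost point of $P$.

Say that $T$ *determines bit $j$ given $\sigma$* if all members of $P\cap[\sigma]$ have the same $j$th bit. This includes ordinary provability. If a theory proves the value of bit $j$ from the axiom "$\Omega$ begins with $\sigma$", then it proves the corresponding implication, which is one of our Boolean formulas.

Here is the first result. Put

$$\rho(h)=\frac{\mu(P\cap[\Omega,\Omega+h])}{h}.$$

Throughout, $c$ depends only on the universal machine.

**Theorem 1.** *For every sound $N$-bit system,*

$$\rho(h)\ge 2^{-N-c}\quad(0<h\le1),\qquad\text{and}\qquad \lim_{h\to0}\rho(h)=1 .$$

*Consequently, given the first $m$ bits of $\Omega$, the system determines the run of ones immediately following them and at most $N+c$ later bits, however scattered. For all sufficiently large $m$ it determines no later bit at all.*

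A system that determines $n$ bits unaided has $\rho(1)\le2^{-n}$. So the case $h=1$ gives Chaitin's bound $n\le N+c$.

The proofs all follow $\omega_s$ from left to right and use what the system has said about the region still ahead. Following an approximation through a randomness test is an idea of Kučera and Slaman [10]. The limit theorem of Barmpalias and Lewis-Pye [11] is a related regularity result on the left of $\Omega$.

We first need a way to treat all programs at once. Run the universal machine on an arbitrary infinite tape $p$, and let $r_s\le s$ be the number of bits read by step $s$. If the machine stops, later steps read and display nothing. An $N$-bit system is a run with $r_s\le N$ for all $s$.

**Lemma 1.** *Suppose an algorithm watches the run and marks a simple set $B_s$ at each step $s$, using only the bits read so far. Suppose that on every tape*

$$\sum_s2^{r_s}\mu(B_s)\le\eta .$$

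*Then the union of all marked sets, over all tapes, is effectively open and has measure at most $\eta$.*

*Proof.* For fixed $s$, the finitely many strings $q$ that can be the bits read by step $s$ partition the tapes, and $q$ has probability $2^{-|q|}$. Hence

$$\sum_q\mu(B_s(q))=\int2^{r_s}\mu(B_s)\,dp .$$

Sum over $s$. ∎

Next comes the basic procedure, which I call a *sweep*. It takes a run, an interval $J\subseteq[0,2)$ with dyadic endpoints, and positive rational thresholds $\varepsilon_s$. It keeps a pointer $e$, initially the left end of $J$. At step $s$, if $\omega_s\ge e$, it looks for the least $k\in\{0,\dots,s\}$ such that

$$I=[\omega_s,\omega_s+2^{-k})\subseteq J\qquad\text{and}\qquad\mu(P_s\cap I)<\varepsilon_s2^{-k}.$$

If it finds one, it marks $B_s=P_s\cap I$ and moves $e$ to the right end of $I$. In all other cases $B_s$ is empty. The intervals used are disjoint, so

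$$\sum_s\mu(B_s)/\varepsilon_s\le\operatorname{length}(J).\tag{1}$$

**Lemma 2.** *Suppose the system is sound and $\varepsilon_s\ge\varepsilon$ for all $s$. If for some $k$ the interval $[\Omega,\Omega+2^{-k}]$ lies in the interior of $J$ and $\rho(2^{-k})<\varepsilon$, then the sweep marks $\Omega$.*

*Proof.* The measure of $P_s\cap[\omega_s,\omega_s+2^{-k})$ tends to $2^{-k}\rho(2^{-k})$. So this $k$ satisfies both conditions for all large $s$.

Suppose $\Omega$ is never marked. Then $e<\Omega$ at all times. This holds initially. It also holds after each marking, because $\Omega$ belongs to $P_s$ and exceeds $\omega_s$, and so can escape only by lying to the right of $I$.

Thus $\omega_s$ overtakes the pointer again and again, and the sweep uses infinitely many intervals. All the late ones have length at least $2^{-k}$, since the least exponent is chosen. They cannot be disjoint in $J$. ∎

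*Proof of Theorem 1.* On every tape, sweep $J=[0,2)$ with $\varepsilon_s=2^{-r_s-d}$. By (1) and Lemma 1, the marked sets form an effectively open set $V_d$ of measure at most $2^{1-d}$. Fix $d$ with $\Omega\notin V_d$. By Lemma 2, every sound $N$-bit system satisfies

$$\rho(2^{-k})\ge2^{-N-d}\qquad(k\ge0).\tag{2}$$

Rounding $h$ down to a power of two gives the first assertion, with $c=d+1$.

For the limit, fix a sound system and suppose that $\rho(h)$ does not tend to 1. For $2^{-k-1}<h\le2^{-k}$ we have $1-\rho(h)\le2(1-\rho(2^{-k}))$. So there is a rational $\varepsilon<1$ with $\rho(2^{-k})<\varepsilon$ for infinitely many $k$.

Now iterate, much as in the porosity argument of [8]. Generation 0 is the whole space. To get generation $n+1$, sweep each cylinder of generation $n$ with the constant threshold $\varepsilon$, and cut the marked sets into disjoint cylinders. The generations can be enumerated uniformly. By (1), generation $n$ has measure at most $\varepsilon^n$. By Lemma 2 and induction, every generation covers $\Omega$. This contradicts randomness.

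Finally, let $\sigma=\Omega{\restriction}m$. Every member of $P\cap[\sigma]$ is at least $\Omega$, so it shares the run of ones that follows $\sigma$ in $\Omega$. We may therefore absorb this run into $\sigma$ and assume that bit $m+1$ is 0. Then

$$[\Omega,\Omega+2^{-m-1}]\subseteq[\sigma],\qquad[\sigma1]\subseteq[\Omega,\Omega+2^{-m}].$$

If $n$ later bits are determined, then $\mu(P\cap[\sigma])\le2^{-m-n}$. The first inclusion and (2) give $n\le N+d+1$.

For large $m$ we have $\rho(2^{-m})>3/4$. By the second inclusion, $P$ then fills more than half of $[\sigma1]$, so no bit after place $m+1$ is determined. Nor is bit $m+1$, since $P$ meets both $[\sigma0]$ and $[\sigma1]$. ∎

**Question:** So useful deductions eventually stop. But couldn't a small system make an enormous number of them first?

**Answer:** No, and that is the main theorem.

Let $j$ be any place at or after the first zero of $\Omega$, and let $z$ be the last place $\le j$ that holds a zero. Say that $T$ *foresees* bit $j$ if it determines bit $j$ given the first $z-1$ bits.

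So a zero is foreseen when it follows from all the earlier bits. A one is foreseen when it follows before the zero preceding its run has been revealed; after that it is automatic. Apart from the initial run of ones, every bit determined unaided is foreseen.

**Theorem 2.** *If a sound $N$-bit system foresees $a$ zeros and $b$ ones, then*

$$a\le N+c,\qquad a+b\le\frac{N+c}{\log(4/3)} .\tag{3}$$

*Both coefficients of $N$ are optimal. In fact, the least complexity of a sound system that foresees at least $a$ zeros and at least $b$ ones is*

$$F(a,b)+O(\log(a+b+2)),\qquad F(a,b)=\max_{1\le u\le2}\Bigl(a\log u+b\log\bigl(2-\tfrac u2\bigr)\Bigr).$$

Since $F(a,0)=a$, each zero costs one bit of program, exactly the rate in Chaitin's theorem, although the system is now handed all the preceding bits.

The proof rests on an order-sensitive version of Kraft's inequality. Fix a rational $u\in[1,2]$ and put $v=2-u/2$, so that $1\le v\le3/2$.

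Take a string $\sigma$ and a place $j$ in it, at or after its first zero. Let $z$ be the last zero place $\le j$. A simple set $S$ *certifies* $j$ for $\sigma$ if every member of $S$ beginning with $(\sigma{\restriction}(z-1))\,1$ agrees with $\sigma$ at place $j$. For $j=z$ this means that there is no such member. Define

$$W(S,\sigma)=u^{\#\text{certified zeros}}\;v^{\#\text{certified ones}} .$$

A set of strings is identified with the union of its cylinders. Certification only inspects sequences to the right of $[\sigma]$, so $W$ has the following property.

**(R)** If $x$ extends $\sigma$, and every member of $S$ to the right of $[\sigma]$ belongs to $S'$, then $W(S,x)\ge W(S',\sigma)$.

**Lemma 3.** *For every set $S$ of $n$-bit strings,*

$$M(S):=2^{-n}\sum_{x\in S}W(S,x)\le1 .\tag{4}$$

*Proof.* Use induction on $n$; the case $n=0$ is clear. Write $S=0A\cup1B$. We have $W(S,1y)=W(B,y)$, so the strings beginning with 1 contribute $M(B)/2$ to $M(S)$.

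If $y\in A$ begins with exactly $r$ ones, then $W(S,0y)=g(r)W(A,y)$. Here $g(r)$ is the factor due to the leading zero and those $r$ ones. It depends only on $r$ and $B$, and is nondecreasing in $r$.

The members of $A$ beginning with at least $r$ ones contribute at most $2^{-r}$ to $M(A)$. To see this, delete the prefix $1^r$, which changes none of their weights, and apply the induction hypothesis. Summation by parts now gives

$$M(S)\le\frac{G+M(B)}2,\qquad G=g(0)+\sum_{r=1}^{n-1}\bigl(g(r)-g(r-1)\bigr)2^{-r}.$$

If $B$ is empty, then $M(B)=0$ and $g(r)=uv^r$. So

$$G\le u\Bigl(1+\frac{v-1}{2-v}\Bigr)=\frac u{2-v}=2,$$

as required.

If $B$ is nonempty, the leading zero is not certified. Let $i_1<\dots<i_t$ be the places where every member of $B$ has a 1. The $i$th one of the run is certified exactly when $i$ is one of these places. Since $i_l\ge l$ and $v\le3/2$,

$$G\le1+(v-1)\sum_{l=1}^tv^{l-1}2^{-l}=1+\frac{v-1}{2-v}\bigl(1-(v/2)^t\bigr)\le2-(v/2)^t .$$

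Now delete these $t$ places from all members of $B$. Certification at the other places is unchanged, so each weight drops by a factor of at most $v^t$. The induction hypothesis gives $M(B)\le(v/2)^t$. Hence $G+M(B)\le2$ in this case too. ∎

Lemma 3 concerns a finished set $S$, whereas $P_s$ keeps shrinking. The next lemma bridges that gap. It uses nothing about $W$ except (R), (4), and the fact that its values are computable nonnegative rationals.

**Lemma 4.** *There are effectively open sets $V_d$ of measure at most $2^{-d}$, obtained uniformly from $W$ and $d$, with this property: if a sound $N$-bit system has $W(P_t,\Omega{\restriction}n)\ge2^{N+d}$ for some $t$ and $n$, then $\Omega\in V_d$.*

*Proof.* Watch the run on any tape. If $P_s$ is nonempty, let $\xi_s$ be its leftmost point, and look for the shortest prefix $\sigma_s$ of $\xi_s$, of length at most $s$, such that

$$W(P_s,\sigma_s)\ge2^{r_s+d}.$$

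If there is one, put $A_s=P_s\cap[\sigma_s]$. Otherwise let $A_s$ be empty. In either case $A_s$ is an initial segment of $P_s$. Mark

$$B_s=A_s\setminus\bigcup_{i<s}A_i .$$

Stop after any finite number of steps. Regard all the sets so far as sets of strings of one large common length, and let $S$ be the union of the $A_s$. I claim that

$$x\in B_s,\quad y\in S,\quad y>x\quad\Longrightarrow\quad y\in P_s .$$

Indeed, let $y\in A_i$. If $i<s$, then $x\in P_s\subseteq P_i$, and $x$ lies to the left of a member of the initial segment $A_i$. This puts $x$ in $A_i$, contradicting $x\in B_s$. So $i\ge s$, and $y\in P_i\subseteq P_s$.

By the claim and (R), every $x\in B_s$ has $W(S,x)\ge2^{r_s+d}$. The $B_s$ partition $S$, so (4) gives

$$\sum_s2^{r_s}\mu(B_s)\le2^{-d}.$$

This holds wherever we stop, so Lemma 1 supplies $V_d$.

Now suppose a sound $N$-bit system has $W(P_t,\Omega{\restriction}n)\ge2^{N+d}$. By (R) the same holds with any $s\ge t$ in place of $t$. Since $\omega_s\le\xi_s\le\Omega$, we have $\xi_s{\restriction}n=\Omega{\restriction}n$ for large $s$. For such $s$, the string $\sigma_s$ exists and is a prefix of $\Omega$. Hence $\Omega\in A_s\subseteq V_d$. ∎

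*Proof of Theorem 2.* Suppose a sound $N$-bit system foresees $a$ zeros and $b$ ones among the first $n$ places. By compactness, some $P_t$ certifies all of them for $\Omega{\restriction}n$. If $\Omega\notin V_d$, Lemma 4 gives

$$a\log u+b\log v<N+d .\tag{5}$$

Taking $(u,v)=(2,1)$ and $(u,v)=(4/3,4/3)$ proves (3).

To treat every $u$ at once, note that there are $j+1$ fractions $i/j$ in $[1,2]$. For each of them, and each $j\ge1$, take the set from Lemma 4 with index $d+3\lceil\log(j+1)\rceil$. The union has measure at most $2^{-d}\sum_{j\ge1}(j+1)^{-2}<2^{-d}$, so for some $d$ it misses $\Omega$. Thus (5) holds for all $u=i/j$ with an additional term $O(\log(j+1))$.

We may assume $a+b>0$. The maximum defining $F(a,b)$ is attained at the point of $[1,2]$ nearest to $4a/(a+b)$, and this has denominator at most $a+b$. Therefore $N\ge F(a,b)-O(\log(a+b+2))$.

For the matching construction, first suppose $1\le a\le b\le3a$. Then

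$$F(a,b)=a\log\frac{4a}{a+b}+b\log\frac{2b}{a+b}.$$

Cut the places into consecutive windows of length $b+2$, and collect the windows into groups of $a$. Call a group *good* if its windows begin with

$$0\,1^{k_1}0,\ \dots,\ 0\,1^{k_a}0,\qquad k_i\ge0,\quad k_1+\dots+k_a=b .$$

Under fair coin tossing the groups are good independently, each with probability

$$q=\binom{a+b-1}{b}2^{-2a-b}=2^{-F(a,b)+O(\log(a+b))},$$

by Stirling's formula. The probability that none of the first $\lceil(a+b)/q\rceil$ groups is good is at most $e^{-a-b}$. This is summable over $(a,b)$. By Solovay's criterion, for all but finitely many pairs, one of these groups is good in $\Omega$.

Give a program $a$, $b$ and the index of that group. This takes $F(a,b)+O(\log(a+b))$ bits. Let it assert that each window of the group begins with 0. It is sound, and it foresees these $a$ zeros and the $b$ ones following them. The finitely many exceptional pairs are absorbed in the error term.

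If $b<a$, use the system for $(a,a)$, since $F(a,b)=a=F(a,a)$. If $b>3a$, use the system for $(\lceil b/3\rceil,b)$, since $F(a,b)=b\log(3/2)$ and $F(\lceil b/3\rceil,b)\le b\log(3/2)+1$.

Finally, $F(a,0)=a$ and $F(a,2a)=3a\log(4/3)$ show that both coefficients in (3) are optimal. ∎

**Question:** All this assumes that the system never errs. What if it is merely right most of the time?

**Answer:** About zeros it cannot even manage that for long.

Let an arbitrary $N$-bit system display a list $L$ of strings, in any order and at any speed. Read $\tau\in L$ as the forecast "if $\Omega$ begins with $\tau$, the next bit is 0". Along a string $\sigma$, this forecast is a *hit* if $\sigma$ begins with $\tau0$, and a *miss* if $\sigma$ begins with $\tau1$.

**Theorem 3.** *Suppose $L$ has $k$ hits and $l\le k$ misses along some prefix of $\Omega$. Then, with $m=k+l$,*

$$m-\log\binom ml\le N+\log(m+1)+c .$$

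*In particular, if infinitely many forecasts apply to $\Omega$, the upper limit of the proportion of hits is at most $1/2$.*

Compare this with forecasts of ones, where a single system catches every one and never misses.

*Proof.* Fix $\theta\in[1/2,1]$. Let $[\sigma_1],\dots,[\sigma_t]$ be disjoint cylinders listed from left to right, and let $L_1\subseteq\dots\subseteq L_t$ be lists. Let $k_i,l_i$ count the hits and misses of $L_i$ along $\sigma_i$. Then

$$\sum_i2^{-|\sigma_i|}(2\theta)^{k_i}(2-2\theta)^{l_i}\le1 .\tag{6}$$

To prove (6), use induction on the greatest length. The case of the empty string is trivial. Otherwise split the strings by their first bit. With that bit removed, each of the two groups sums to at most 1. The first bit contributes a factor $\theta$ for a hit, $1-\theta$ for a miss, and $1/2$ when there is no forecast.

If some string beginning with 0 has a hit there, then every string beginning with 1 has a miss there, because its list is at least as large. The total is then at most $\theta+(1-\theta)$. Otherwise it is at most $1/2+1/2$. This proves (6).

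Now average over $\theta$, as in Laplace's rule of succession. For a list with $k$ hits and $l$ misses along $\sigma$, define the rational number

$$C(L,\sigma)=2\int_{1/2}^1(2\theta)^k(2-2\theta)^l\,d\theta .$$

On any tape, let $L^s$ be the list displayed by step $s$. Write $\omega_s$ in binary, ending in zeros. Let $A_s=[\sigma]$ for its shortest prefix $\sigma$ of length at most $s$ with $C(L^s,\sigma)\ge2^{r_s+d}$, and let $A_s$ be empty if there is none. Mark $B_s=A_s\setminus\bigcup_{i<s}A_i$.

Stop after finitely many steps. Take the maximal cylinders among the $A_s$, and label each with the first step at which it occurs. They are disjoint. Their labels increase from left to right, because $A_s$ contains $\omega_s$. Each nonempty $B_i$ lies in a maximal cylinder with label $s\ge i$, and then $r_s\ge r_i$. Hence

$$\sum_i2^{r_i}\mu(B_i)\le\sum_{\text{labels }s}2^{r_s}\mu(A_s)\le2^{-d},$$

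where the last inequality is (6) averaged over $\theta$.

By Lemma 1 and randomness, for some $d$ no tape marks $\Omega$. For fixed $n$, both $\omega_s{\restriction}n$ and the forecasts along $\Omega{\restriction}n$ eventually stop changing. So $C(L,\Omega{\restriction}n)<2^{N+d}$ for every $n$. When $k\ge l$,

$$C(L,\Omega{\restriction}n)\ge2^m\int_0^1\theta^k(1-\theta)^l\,d\theta=\frac{2^m}{(m+1)\binom ml}.$$

Taking logarithms gives the inequality. If $l/m\le1/2-\delta$ for a fixed $\delta>0$, its left side grows linearly in $m$, which gives the last assertion. ∎

**Question:** What if the system may also peek at later bits?

**Answer:** A bounded peek still yields only finitely many zeros. If a sound $N$-bit system sees all the earlier bits and the next $w$ bits, it deduces at most $(w+1)(N+c_w)$ zeros, where $c_w$ does not depend on the system.

Here is the proof. Call a zero at place $j\le|\sigma|-w$ certified by $S$ if $S$ misses the cylinder obtained from $\sigma{\restriction}(j+w)$ by changing that zero to 1. Let $a_i$ count the certified places congruent to $i$ modulo $w+1$. Take $W$ to be the average of the $w+1$ numbers $2^{a_i}$.

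Property (R) is clear. For (4), fix $i$ and read the bits in the order that postpones each place $j\equiv i$ until after the next $w$ places. In the tree of $S$ for that order, each certified zero counted by $a_i$ is a step without branching. Kraft's inequality therefore gives $\sum_{x\in S}2^{a_i}\le2^n$. Now apply compactness and Lemma 4 as before, using $W\ge2^{(a_0+\dots+a_w)/(w+1)}$.

With an unbounded peek the conclusion fails, by the hat trick of Ebert, Merkle and Vollmer [12]. Cut $\Omega$ into blocks of lengths $2^i-1$, for $i\ge2$. A block is a Hamming codeword with probability $2^{-i}$, so a sound system can assert that no late block is one. Each late block then differs from a codeword in exactly one place, and the bit there follows from the rest of the block. The code is closed under complementation, so that bit is 0 for half of the non-codewords. By randomness it is 0 in infinitely many blocks of $\Omega$.

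**Question:** And what is the numerical value of $c$?

**Answer:** For the LISP machine of [1] I have not computed it, and I do not claim that it is below 7581. But if a one-bit switch is put in front of that machine, or of any other universal machine, one can have

$$c=4$$

in all three theorems at once, for the new machine and its own halting probability $\Omega^*$.

On first bit 0, the new machine runs the old one. On first bit 1 it displays nothing, and merely halts on certain programs, of total weight $\beta$. So $\Omega^*=\Omega/2+\beta$. We choose $\beta$ by the familiar device of pushing an approximation out of a test.

Run four of the marking procedures above on the old machine's tapes, with $d=4$ and with a new sequence $\omega_s^*$ in place of $\omega_s$. They are the first sweep in Theorem 1, Lemma 4 for $u=2$ and for $u=4/3$, and the procedure in Theorem 3. Let $G_s$ be everything marked by step $s$, viewed as a finite union of half-open intervals. It depends only on $\omega_0^*,\dots,\omega_s^*$. Our measure estimates hold for any nondecreasing dyadic sequence in $[0,1)$, so

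$$\mu(G_s)\le(2+1+1+1)/16=5/16 .$$

Start with $\omega_0^*=0$. To get $\omega_{s+1}^*$, add $(\omega_{s+1}-\omega_s)/2$ to $\omega_s^*$, and then push the result rightward to the first point outside $G_s$. The pushes cross disjoint marked intervals, so their total length $\beta$ is at most $5/16$, and $\omega_s^*\le13/16$ throughout. The Kraft–Chaitin theorem [2] provides halting programs beginning with 1 of total weight exactly $\beta$.

The new machine is universal, so $\Omega^*=\lim\omega_s^*$ is random, and in particular irrational. It lies in no marked interval, since otherwise all late $\omega_s^*$ would lie there too. Hence all four arguments apply with $d=4$.

The largest resulting constant is $d+1=5$, and the switch adds one to $N$, which leaves $c=4$. Programs beginning with 1 foresee nothing, forecast nothing, and have $\rho(h)\ge3/16$, so they satisfy the bounds as well.
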